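\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ns}[1]{\nu^{(#1)}}
\newcommand{\cmin}{c_{\min}}
\newcommand{\mumin}{\mu_{\min}}
\newcommand{\mumax}{\mu_{\max}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tran}[1]{\xrightarrow{#1}}

\title{Sharp and Coefficient-Free Thresholds for Newton's Method\\ on Monotone Polynomial Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monotone system of polynomial equations is a fixed-point equation $X=f(X)$ in $n$ variables whose polynomials have nonnegative coefficients. For quadratic, strongly connected systems, Esparza, Kiefer and Luttenberger bounded the threshold after which Newton's method delivers one bit of the least solution per iteration. Their bound depends on the coefficients and on the solution.

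We give a threshold that depends on $n$ alone and needs neither hypothesis. After $78n+i$ iterations the error is, in every component, at most the change in the solution caused by lowering the constant terms by a fraction $4^{-i}$. The base $4$ and the linear dependence on $n$ are optimal. For strongly connected systems the underlying estimate halves the leading term of the known thresholds, and we show that the new leading constant cannot be lowered. We also show that the worst-case threshold of strongly connected systems with fixed degree $D$ and coefficients at least $2^{-m}$ is $\Theta(mD^n)$, and we prove the exponential lower bound conjectured for probabilistic pushdown automata.
\end{abstract}

\section{Introduction}

Let $f_1,\dots,f_n$ be polynomials with nonnegative real coefficients. The equations
\[
 X_1=f_1(X_1,\dots,X_n),\quad\dots,\quad X_n=f_n(X_1,\dots,X_n)
\]
form a \emph{monotone system of polynomial equations}, written $X=f(X)$. If there is a nonnegative solution, then there is a least one, $\mu f$. Extinction probabilities of branching processes are least solutions of such systems. So are the termination probabilities of probabilistic pushdown automata, recursive Markov chains and back-button processes \cite{EKM,EY,Fagin}.

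Etessami and Yannakakis \cite{EY} proposed to approximate $\mu f$ by Newton's method, which computes iterates $\ns0=0,\ns1,\ns2,\dots$. A \emph{threshold} is a number $K$ such that $\ns{K+i}$ has relative error at most $2^{-i}$ in every component, for all $i$. Kiefer, Luttenberger and Esparza \cite{KLE} showed that every strongly connected system has a threshold. The main theorem of their subsequent paper \cite{EKL08} states that, for quadratic strongly connected systems, one can take the ceiling of
\begin{equation}\label{eq:old}
 K_0=n\log\frac{\mumax}{\cmin\,\mumin\min\{\mumin,1\}} .
\end{equation}
Here $\cmin$ is the smallest nonzero coefficient, and $\mumin,\mumax$ are the extreme components of $\mu f$.

The journal version \cite{EKL10} refines this and obtains the threshold $4mn2^n$ for coefficients that are ratios of $m$-bit integers. Stewart, Etessami and Yannakakis \cite{SEY} allow rounding. For quadratic strongly connected systems with $\mu f\le\one$ and $\cmin\le1$, they reach absolute error $2^{-i}$ in $n\log\frac{1}{\cmin\mumin}+O(n)+i$ iterations. They also bound the decomposed method on arbitrary systems, in terms of the input size, $\mumin$, $\mumax$ and the depth of the decomposition. Polynomial bounds are known for the systems of branching processes, after preprocessing \cite{ESY}.

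The threshold \eqref{eq:old} comes from a \emph{cone vector}, relative to which the error halves in each iteration. We follow the residual $f(\ns k)-\ns k$ instead. We show that, suitably weighted, it shrinks by a factor of four per iteration, up to a total loss of $2^{O(n)}$ over the whole run. This holds for every degree, every dependency graph and all real coefficients. It yields
\[
 \mu\bigl(f-4^{-i}f(0)\bigr)\;\le\;\ns{78n+i}\;\le\;\mu f .
\]
So Newton's method is slow only when the solution is sensitive to the constant terms. The residual estimate and a new bound on path weights improve the thresholds for strongly connected systems as follows.
\begin{itemize}
\item Every strongly connected system of degree at most $D$ has a threshold of at most
\[
 \frac12\log\frac{\mumax}{\mumin}+\frac{n-1}{2}\log\frac{1}{\cmin\min\{\mumin,1\}^{D-1}}+78n .
\]
For quadratic systems with $\mu f\le\one$ this is at most $\frac n2\log\frac1{\cmin\mumin}+78n$. We prove that the factor $\frac12$ here is optimal.
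\item If $\cmin\ge2^{-m}$, then $\lceil 16mD^n\rceil$ is a threshold. For $D=2$ this removes the factor $n$ from the bound of \cite{EKL10}. We prove a lower bound of the same order for each fixed $D$.
\item Some strongly connected termination systems of probabilistic pushdown automata need $2^{\Omega(n)}$ iterations for two bits. This proves the exponential lower bound conjectured in \cite[Section~4.1]{EKL08}. It also answers negatively the question of \cite{EKL10} whether Newton's method is polynomial on strongly connected systems.
\end{itemize}
A further consequence is a threshold for quadratic convergence of arbitrary systems, in which the coefficients enter only through the distance to infeasibility.

Two earlier lines of work suggest the shape of the result. Newton's iterates sum the derivation trees of bounded Horton--Strahler number (see \cite{EKL07,LS}), and the base $4$ is familiar from the Horton--Strahler number of a uniform binary tree \cite{FRV}. An offset linear in $n$ appears for Newton's method over commutative idempotent semirings \cite{EKL07} and in its extension by Luttenberger and Schlund \cite{LS}. We do not use these results.

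Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:all} proves the coefficient-free threshold, and Section~\ref{sec:sc} treats strongly connected systems. Section~\ref{sec:lower} contains the matching lower bounds. Sections~\ref{sec:models} and~\ref{sec:quad} deal with stochastic models and quadratic convergence, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Inequalities and minima of vectors and matrices are componentwise, and $x\prec y$ means strict inequality in every component. The all-ones vector is $\one$. Logarithms have base $2$. For a nonnegative square matrix $A$ we write $\|A\|$ for its largest row sum, $\rho(A)$ for its spectral radius, and $A^*=\sum_{k\ge0}A^k$. This series converges exactly when $\rho(A)<1$, and then $A^*=(\Id-A)^{-1}$.

We view $A$ as a weighted graph, in which the weight of a path is the product of its edge weights. Suppose $G=A^*$ exists. Then $h_{ba}:=G_{ba}/G_{aa}$ is the total weight of the paths from $b$ to $a$ that visit $a$ only at their end. Unfolding the inequality $z\ge Az$ along paths until they reach $a$ gives
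\begin{equation}\label{eq:hit}
 z\ge0,\quad Az\le z\quad\Longrightarrow\quad z_b\ge h_{ba}z_a .
\end{equation}
In particular, \eqref{eq:hit} applies to every vector $z=Gv$ with $v\ge0$.

\subsection{Monotone Systems and Newton's Method}

A \emph{system} is a vector $f$ of $n$ polynomials in $X_1,\dots,X_n$ with nonnegative coefficients. Iterating $f$ from $0$ shows the following fact, which we use throughout. If $f(y)\le y$ for some $y\ge0$, then $f$ has a least nonnegative fixed point $\mu f$, and $\mu f\le y$. Such a system is \emph{feasible}. It is \emph{clean} if $\mu f\succ0$. Which components of $\mu f$ vanish depends only on which monomials occur, and these components can be deleted.

\begin{definition}
An \emph{MSP} is a clean and feasible system. Its \emph{dependency graph} has an edge $a\to b$ if $X_b$ occurs in $f_a$. An MSP is an \emph{scMSP} if this graph is strongly connected. The \emph{Newton sequence} is given by $\ns0=0$ and
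\[
 \ns{k+1}=\ns k+\bigl(\Id-f'(\ns k)\bigr)^{-1}\bigl(f(\ns k)-\ns k\bigr),
\]
where $f'$ is the Jacobian. A vector $x$ has \emph{$i$ valid bits} if $|\mu f-x|\le2^{-i}\mu f$. A number $K\in\N$ is a \emph{threshold} if $\ns{K+i}$ has $i$ valid bits for every $i\in\N$.
\end{definition}

We write $\mu$ for $\mu f$ when $f$ is understood.

\begin{theorem}[{\cite[Theorem 4.1]{EKL10}}]\label{thm:known}
Let $f$ be an MSP. For every $k$ the matrix $f'(\ns k)^*$ exists and $\ns k\le f(\ns k)\le\ns{k+1}\le\mu$. Moreover, $f'(x)^*$ exists whenever $0\le x\prec\mu$.
\end{theorem}

By continuity, $\rho(f'(\mu))\le1$. We abbreviate
\[
 A_k=f'(\ns k),\quad G_k=A_k^*,\quad r^{(k)}=f(\ns k)-\ns k,\quad \Delta^{(k)}=G_kr^{(k)},\quad e^{(k)}=\mu-\ns k .
\]
All of these are nonnegative, and $\Delta^{(k)}=\ns{k+1}-\ns k$. Define $\phi_k$ by $f(\ns k+w)=f(\ns k)+A_kw+\phi_k(w)$. This is a system whose monomials all have degree at least two. The definitions give
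\begin{gather}
 G_k\bigl(f(\ns k+w)-\ns k-w\bigr)=\Delta^{(k)}+G_k\phi_k(w)-w,\label{eq:shift}\\
 r^{(k+1)}=\phi_k(\Delta^{(k)}),\qquad A_{k+1}-A_k=\phi_k'(\Delta^{(k)}),\qquad e^{(k+1)}=G_k\phi_k(e^{(k)}).\label{eq:rec}
\end{gather}

\section{A Coefficient-Free Threshold for All MSPs}\label{sec:all}

This section proves the following two theorems.

\begin{theorem}\label{thm:universal}
For every MSP $f$ with $n$ variables and every integer $i\ge1$,
\[
 \mu\bigl(f-4^{-i}f(0)\bigr)\le\ns{78n+i}\le\mu f .
\]
\end{theorem}

\begin{theorem}\label{thm:residual}
For every MSP $f$ with $n$ variables and every $k\in\N$,
\[
 \Delta^{(k)}\le4^{76(n-1)-k}\,G_kf(0).
\]
Moreover, $u^\top r^{(k)}\le4^{76(n-1)-k}\,u^\top f(0)$ for every $u\ge0$ with $u^\top A_k\le u^\top$.
\end{theorem}

The base $4$ in Theorem~\ref{thm:universal} is optimal, because $f=\frac12X^2+\frac12$ satisfies $\ns i=1-2^{-i}=\mu(f-4^{-i}f(0))$. The offset $78n$ cannot be replaced by anything below $n-1$. Indeed, for $f=(1,X_1^2,\dots,X_{n-1}^2)$ induction gives $\ns k_l=0$ whenever $l>k$.

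The proof has three steps. First we write $r^{(k+1)}$ as the image of $r^{(k)}$ under a matrix that satisfies a spectral bound of $\frac14$. Then we bound the product of these matrices, which gives Theorem~\ref{thm:residual}. Finally we show that $n$ more iterations turn the residual estimate into Theorem~\ref{thm:universal}.

\subsection{One Iteration}

\begin{lemma}\label{lem:step}
For every $k$ there is a matrix $B_k$ with $0\le B_k\le A_{k+1}-A_k$ such that
\[
 r^{(k+1)}=B_kG_kr^{(k)}\qquad\text{and}\qquad (G_kB_kG_k)_{ll}\le\tfrac14(G_k)_{ll}\quad\text{for all }l .
\]
\end{lemma}

\begin{proof}
Drop the index $k$ and put $z=e-\Delta=G\phi(e)$. When $e_j>0$, let $\xi_j=\Delta_j/e_j\in[0,1]$. Start with $B=0$. For each $a$ and each monomial $c\,w_{j_1}\cdots w_{j_d}$ of the $a$-th component of $\phi$ that is positive at $e$, order the factors so that $\xi_{j_1}$ is largest, and add $c\,\Delta_{j_2}\cdots\Delta_{j_d}$ to $B_{aj_1}$.

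The omitted monomials vanish at $\Delta$. Hence $B\Delta=\phi(\Delta)$ and $B\le\phi'(\Delta)$. By \eqref{eq:rec}, only the diagonal bound remains to be shown. Since $d\ge2$, the contribution of a monomial to $(Bz)_a$ is
\[
 c\,e_{j_1}\cdots e_{j_d}\,(1-\xi_{j_1})\,\xi_{j_2}\cdots\xi_{j_d}
 \le c\,e_{j_1}\cdots e_{j_d}\,(1-\xi_{j_1})\,\xi_{j_1}
 \le\tfrac14c\,e_{j_1}\cdots e_{j_d}.
\]
So $GBz\le\frac14z$. By \eqref{eq:hit},
\[
 \tfrac14z_l\ge\sum_b(GB)_{lb}\,h_{bl}\,z_l=\frac{(GBG)_{ll}}{G_{ll}}\,z_l ,
\]
which proves the bound if $z_l>0$. If $z_l=0$, then $\phi(e)_a=0$ for every $a$ with $G_{la}>0$. These rows of $B$ are zero, so $(GBG)_{ll}=0$.
\end{proof}

\subsection{Many Iterations}

The diagonal bound of Lemma~\ref{lem:step} does not bound the norm of a single step by $\frac14$. The next lemma shows that the total excess is $O(n)$, because the matrices $A_k$ increase.

\begin{lemma}\label{lem:product}
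Let $0\le A_0\le\dots\le A_K$ be $n\times n$ matrices with $A_K\one\prec\one$, and let $G_k=A_k^*$. Suppose that $0\le B_k\le A_{k+1}-A_k$ and $(G_kB_kG_k)_{ll}\le\frac14(G_k)_{ll}$ for all $k<K$ and all $l$. Then
\[
 \prod_{k<K}\|G_kB_k\|\le4^{76(n-1)-K}.
\]
\end{lemma}

The potential $\Psi$ in the proof is the expected number of roots of a random spanning forest; see Avena and Gaudilli\`ere \cite{AG}. The comparison of a Markov chain with its symmetrization in part (c) is known \cite[Lemma~2.5]{GL}, and we include its short proof.

\begin{proof}
\emph{(a) The excess in one step.} Fix $k$ and drop this index. Put
\[
 \kappa=\one-A\one,\qquad\sigma=B\one,\qquad\tau=\kappa-\sigma\ge0,\qquad\omega=G\sigma .
\]
Then $G\kappa=\one$ and $G\tau=\one-\omega$. Applying \eqref{eq:hit} to $\one$ and to the columns of $G$ gives
\[
 h_{ba}\le1,\qquad G_{bl}\ge h_{ba}G_{al},\qquad 1-h_{ba}\le1-h_{bl}h_{la}\le(1-h_{bl})+(1-h_{la}).
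\]
Define the nonnegative numbers
\[
 d_{al}=G_{al}(G_{aa}-G_{la}),\qquad
 \alpha=\sum_{a,l}\sigma_ad_{al}\kappa_l,\qquad
 \beta=\sum_{a,b}B_{ab}(G_{aa}-G_{ba}).
\]
Choose $j$ with $\omega_j$ maximal, so that $\omega_j=\|GB\|$. We have $\omega_j(1-\omega_j)\ge\sum_lG_{jl}\tau_l\omega_l$ and $G_{ja}G_{al}-G_{jl}G_{la}\le h_{ja}d_{al}\le d_{al}$. Therefore
\begin{align}
 \sum_aG_{ja}\sigma_a(\omega_j-\omega_a)
 &=\sum_aG_{ja}\sigma_a(1-\omega_a)-\omega_j(1-\omega_j)\notag\\
 &\le\sum_{a,l}\sigma_a\tau_l\,(G_{ja}G_{al}-G_{jl}G_{la})
 \le\sum_{a,l}\sigma_ad_{al}\tau_l .\label{eq:first}
\end{align}
On the other hand, the hypothesis on $(GBG)_{aa}$ gives
\[
 \omega_a-\tfrac14\le\sum_{l,b}G_{al}B_{lb}(1-h_{ba})\le\sum_lG_{al}\sigma_l(1-h_{la})+\beta ,
\]
where we used $G_{al}(1-h_{bl})\le G_{ll}-G_{bl}$. Multiply by $G_{ja}\sigma_a$, sum over $a$, and use $G_{ja}\le G_{aa}$:
\begin{equation}\label{eq:second}
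 \sum_aG_{ja}\sigma_a(\omega_a-\tfrac14)\le\sum_{a,l}\sigma_ad_{al}\sigma_l+\omega_j\beta .
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second} yields $\omega_j(\omega_j-\frac14)\le\alpha+\omega_j\beta$. If $\omega_j>\frac14$, it follows that
\begin{equation}\label{eq:excess}
 4\|G_kB_k\|\le1+16\alpha_k+4\beta_k ,
\end{equation}
with the index restored. If $\omega_j\le\frac14$, then \eqref{eq:excess} is trivial.

\emph{(b) The sum of the $\alpha_k$.} For $A\ge0$ with $\kappa=\one-A\one\succ0$ and $G=A^*$, let $\Psi(A)=\sum_aG_{aa}\kappa_a$. From $G\kappa=\one$ and $G_{1a}\le G_{aa}$ we get $1\le\Psi(A)\le n$.

Let $\bar A=A+E$ be another such matrix, with $E\ge0$, and define $\bar G$ and $\bar\kappa$ accordingly. Since $\bar G-G=GE\bar G$ and $\bar G\bar\kappa=\one$,
\[
 \Psi(A)-\Psi(\bar A)=\sum_{a,b}E_{ab}G_{aa}-\sum_l(GE\bar G)_{ll}\,\bar\kappa_l
 =\sum_{a,b,l}E_{ab}\,\bar G_{bl}\,\bar\kappa_l\,(G_{aa}-G_{la})\ge0 .
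\]
So $\Psi$ is nonincreasing. Now take $A=A_k$ and $E=B_k/2$. Then $\bar A\le A_{k+1}$, $\bar\kappa\ge\kappa/2$ and $\bar G_{bl}\ge h_{ba}G_{al}$. Hence, in the notation of (a),
\[
 4\bigl(\Psi(A_k)-\Psi(A_{k+1})\bigr)\ge\sum_{a,b}B_{ab}\,h_{ba}\sum_ld_{al}\kappa_l\ge\alpha_k-\beta_k .
\]
The last step uses $\sum_ld_{al}\kappa_l\le G_{aa}$. Thus $\sum_k\alpha_k\le4(n-1)+\sum_k\beta_k$.

\emph{(c) The sum of the $\beta_k$.} Choose a stochastic matrix $M\ge A_K$ with positive entries, and let $\pi$ be its stationary distribution. For $a\ne b$, let $g_{ab}$ be the expected number of visits to $a$, including time $0$, before the Markov chain $M$ started at $a$ hits $b$. Splitting the paths from $a$ to $a$ according to whether they visit $b$ shows $(G_k)_{aa}\le g_{ab}+(G_k)_{ba}$. As $\sum_kB_k\le M$, we obtain $\sum_k\beta_k\le\sum_{a\ne b}M_{ab}g_{ab}$.

Consider the electrical network with conductances $c_{xy}=(\pi_xM_{xy}+\pi_yM_{yx})/2$ and effective resistances $R_{xy}$. Let $\varphi_x$ be the probability that the chain started at $x$ hits $a$ before $b$. Then $\varphi_a=1$, $\varphi_b=0$, and $\varphi_x=(M\varphi)_x$ elsewhere. By Dirichlet's principle \cite[Chapter~2]{LP},
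\[
 \frac1{R_{ab}}\le\sum_{x<y}c_{xy}(\varphi_x-\varphi_y)^2
 =\sum_x\pi_x\varphi_x(\varphi-M\varphi)_x=\pi_a\bigl(1-(M\varphi)_a\bigr)=\frac{\pi_a}{g_{ab}} .
\]
Foster's theorem \cite{Foster} states that $\sum_{a<b}c_{ab}R_{ab}=n-1$ in a connected network with $n$ nodes. So $\sum_k\beta_k\le\sum_{a\ne b}\pi_aM_{ab}R_{ab}=2(n-1)$.

Altogether $\sum_k(16\alpha_k+4\beta_k)\le104(n-1)$. The lemma follows from \eqref{eq:excess}, from $1+x\le\exp(x)$, and from $\exp(104)<4^{76}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:residual}]
Fix $K\in\N$ and $w\succ0$, and put $u^\top=w^\top G_K$. Then $u\succ0$ and $u^\top A_K\prec u^\top$. For a matrix $C$ write $\tilde C=\diag(u)^{-1}C^\top\diag(u)$. This operation reverses products and preserves diagonals and inequalities, and $\tilde A_K\one\prec\one$. By Lemma~\ref{lem:step}, the matrices $\tilde A_k,\tilde B_k$ satisfy the hypotheses of Lemma~\ref{lem:product}. Moreover,
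\[
 u^\top r^{(k+1)}=\sum_a(\tilde G_k\tilde B_k\one)_a\,u_ar^{(k)}_a\le\|\tilde G_k\tilde B_k\|\;u^\top r^{(k)} .
\]
Since $r^{(0)}=f(0)$, we get $w^\top G_Kr^{(K)}\le4^{76(n-1)-K}w^\top G_Kf(0)$. Letting $w$ tend to each unit vector proves the first claim. For the second, multiply the first by the nonnegative row vector $u^\top(\Id-A_k)$, with $u$ as in the theorem.
\end{proof}

\subsection{From the Residual to the Solution}

The last ingredient says that Newton's method needs only $n$ steps to overtake the solution of a system with much smaller constant terms.

\begin{lemma}\label{lem:overtake}
Let $\Phi$ be a system with $\Phi(0)=0$, and let $a,b$ be vectors with $0\le a\le b/(n+1)$. Suppose that $0\le z^{(0)}\le\dots\le z^{(n)}\le\bar z$, that $\bar z=b+\Phi(\bar z)$, and that
\[
 z^{(l+1)}=b+\Phi(z^{(l)})+\Phi'(z^{(l)})(z^{(l+1)}-z^{(l)})\qquad(0\le l<n).
\]
Then $\mu(a+\Phi)\le z^{(n)}$.
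\end{lemma}

\begin{proof}
Put $t=1/(n+1)$ and $t_l=t/(1-t)^l$. By Bernoulli's inequality, $t\le t_l\le1$ for $l\le n$. Since $a+\Phi(t\bar z)\le t\bar z$, the vector $y=\mu(a+\Phi)$ exists and $y\le t\bar z$. The sets $U_l=\{j: y_j>t_lz^{(l)}_j\}$ decrease with $l$. We show that $U_{l+1}\ne U_l$ whenever $l<n$ and $U:=U_l$ is nonempty. Then $U_n$ is empty, which proves the lemma.

Split $\Phi=\Phi_0+\Phi_1+\Phi_2$ into the monomials of degree $0$, $1$ and at least $2$ in the variables of $U$. Write $\Phi_1(w)=C(w)w$, where the matrix $C(w)$ depends only on the components outside $U$ and has zero columns outside $U$. Put $C=C(z^{(l)})$. Since $C\le\Phi'(z^{(l)})$ and $C\le C(\bar z)$, the hypotheses give
\[
 z^{(l+1)}\ge b+\Phi_0(z^{(l)})+Cz^{(l+1)},\qquad \bar z\ge C\bar z+\Phi_2(\bar z).
\]
Let $\theta=\max_{j\in U}y_j/\bar z_j\le t$, and set $v=t_lz^{(l+1)}+\theta^2\bar z$ and $w=\min\{y,v\}$. We have $w\le t_lz^{(l)}$ outside $U$ and $w\le\theta\bar z$ on $U$. Hence
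\[
 a+\Phi(w)\le t_lb+t_l\Phi_0(z^{(l)})+Cv+\theta^2\Phi_2(\bar z)\le v .
\]
Also $a+\Phi(w)\le a+\Phi(y)=y$. So $a+\Phi(w)\le w$, and therefore $y\le w\le v$. At an index $j\in U$ attaining $\theta$, this reads $y_j\le t_lz^{(l+1)}_j+\theta y_j$. Thus $y_j\le t_{l+1}z^{(l+1)}_j$, that is, $j\notin U_{l+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $s=4^{-i}$ and $g=f-sf(0)$. This is an MSP with $\mu g\le\mu f$. We first check by induction that $\ns k_g\le\ns k_f$. If $x=\ns k_g$, $y=\ns k_f$ and $z=\ns{k+1}_f$ satisfy $x\le y\le z$, then
\[
 z=f(y)+f'(y)(z-y)\ge g(x)+g'(x)(z-x).
\]
So $z-x\ge g'(x)^*(g(x)-x)$, which is the induction step.

Now let $k=77(n-1)+i$ and $x=\ns k_g$, and let $G_k,\phi_k,\Delta^{(k)}$ refer to $g$. Put
\[
 \Phi=G_k\phi_k,\qquad a=\Delta^{(k)},\qquad b=a+sG_kf(0).
\]
Theorem~\ref{thm:residual} for $g$ gives $a\le4^{-(n-1)}sG_kf(0)$, so $b\ge(n+1)a$. By \eqref{eq:shift} we have $\mu(a+\Phi)=\mu g-x$, and
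\[
 G_k\bigl(f(x+w)-x-w\bigr)=b+\Phi(w)-w\quad\text{for all }w .
\]
Multiplying the fixed-point equation and the Newton equations of $f$ by $G_k$ therefore shows that $\bar z=\mu f-x$ and $z^{(l)}=\ns{k+l}_f-x$ satisfy the hypotheses of Lemma~\ref{lem:overtake}. Hence $\mu g\le\ns{k+n}_f\le\ns{78n+i}_f$.
\end{proof}

\section{A Sharp Threshold for scMSPs}\label{sec:sc}

We state the threshold in terms of a parameter that is invariant under rescaling of the variables.

\begin{definition}
Let $f$ be an scMSP. Let $p_{ab}\in[0,1]$ be the total value at $\mu$ of the monomials of $f_a$ that contain $X_b$, divided by $\mu_a$. Let $\gamma_{ab}$ be the largest weight of a path from $a$ to $b$ under the edge weights $p$, with $\gamma_{aa}=1$. Put $\gamma=\min_{a,b}\gamma_{ab}$ and $\Gamma=\log(1/\gamma)$.
\end{definition}

\begin{theorem}\label{thm:sc}
Let $f$ be an scMSP of any degree, and let
\[
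 k_f=\min\bigl\{\Gamma,\ \tfrac12\Gamma+78(n-1)\bigr\}.
\]
Then $\ns{\lceil k_f\rceil+i}$ has $i$ valid bits for every $i\in\N$.
\end{theorem}

The bounds announced in the introduction follow from this theorem and the next proposition.

\begin{proposition}\label{prop:Gamma}
Let $f$ be an scMSP of degree at most $D$, where $D\ge2$.
\begin{enumerate}
\item[(1)] $\displaystyle\Gamma\le\log\frac{\mumax}{\mumin}+(n-1)\log\frac1{\cmin\min\{\mumin,1\}^{D-1}}$.
\item[(2)] If $\cmin\ge2^{-m}$ with $m\ge0$, then $\Gamma\le16mD^n$.
\end{enumerate}
\end{proposition}

For quadratic systems with $n\ge2$, part (1) gives $\Gamma\le K_0$. So $k_f$ never exceeds the threshold \eqref{eq:old}, and it is at most $\frac12K_0+78(n-1)$.

The factor $\frac12$ comes from the following lemma. It bounds the squared error by the residual while losing $\gamma$ only once.

\begin{lemma}\label{lem:error}
Let $f$ be an scMSP with $\mu=\one$, let $M=f'(\one)$, and let $u\succ0$ satisfy $u^\top M\le u^\top$. If $0\le x\le\one$ and $x\le f(x)$, then for every $j$,
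\[
 u^\top(f(x)-x)\ge\frac{\gamma}{n\,4^{n-1}}\,(1-x_j)^2\,u^\top f(0).
\]
\end{lemma}

\begin{proof}
For $e\in[0,1]^n$ put $F(e)=\one-f(\one-e)$ and $R(e)=u^\top(e-F(e))$. Call $e$ \emph{admissible} if $F(e)\le e$. The vector $\one-x$ is admissible, and $R(\one-x)$ is the left-hand side in the lemma.

The coefficients of $f_a$ sum to $1$. So $F_a$ is a convex combination of functions
\[
 \chi(e)=1-\prod_{s=1}^d(1-e_{j_s})=\sum_{s=1}^de_{j_s}\prod_{s'<s}(1-e_{j_{s'}}),
\]
one for each monomial $X_{j_1}\cdots X_{j_d}$ of $f_a$. Each $\chi$ is nondecreasing and satisfies $\chi(\lambda e)\ge\lambda\chi(e)$ for $0<\lambda\le1$. We have
\[
 R(e)=u^\top(\Id-M)e+u^\top(Me-F(e)),
\]
and a monomial contributes $\sum_se_{j_s}\bigl(1-\prod_{s'<s}(1-e_{j_{s'}})\bigr)$, times its coefficient, to $Me-F(e)$. Hence $R$ is nonnegative and nondecreasing, and $R(\lambda e)\ge\lambda^2R(e)$. For $e^{[\lambda]}=\min\{\one,e/\lambda\}$ it follows that
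\begin{equation}\label{eq:scale}
 \lambda\chi(e^{[\lambda]})\le\chi(e),\qquad\lambda^2R(e^{[\lambda]})\le R(e).
\end{equation}
By the first inequality, $e^{[\lambda]}$ is admissible whenever $e$ is.

We claim that for every path from $i$ to $j$ with $l$ edges and $p$-weight $w$, and every admissible $e$,
\begin{equation}\label{eq:path}
 R(e)\ge4^{-l}\,w\,e_j^2\,u_if_i(0).
\end{equation}
We use induction on $l$. The case $e_j=0$ is trivial, and otherwise \eqref{eq:scale} with $\lambda=e_j$ allows us to assume $e_j=1$. If $l=0$, then $R(e)\ge u_i(1-F_i(e))\ge u_if_i(0)$.

If $l>0$, let $a\to j$ be the last edge. If $e_a\ge\frac12$, then \eqref{eq:path} follows from the induction hypothesis for the path to $a$. Otherwise $\tilde e=e^{[1/2]}$ satisfies $\tilde e_a=2e_a\ge2F_a(e)$. Every monomial has $2\chi(e)-\chi(\tilde e)\ge0$, and this difference equals $1$ if the monomial contains $X_j$. Therefore
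\[
 4R(e)\ge R(\tilde e)\ge u_a\bigl(\tilde e_a-F_a(\tilde e)\bigr)\ge u_ap_{aj}\ge u_iw .
\]
The last step uses $u_{b'}\ge u_bM_{bb'}\ge u_bp_{bb'}$ along the path. Since $f_i(0)\le1$, this proves \eqref{eq:path}.

For each $i$, choose a simple path to $j$ of weight at least $\gamma$. Averaging \eqref{eq:path} over $i$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Replacing $f(X)$ by $\diag(\mu)^{-1}f(\diag(\mu)X)$ changes neither $\gamma$ nor the relative errors of the Newton iterates. So assume $\mu=\one$, and let $M=f'(\one)$. As $\rho(M)\le1$, the Perron--Frobenius theorem provides $u,d\succ0$ with $u^\top M\le u^\top$ and $Md\le d$.

We have $u^\top A_k\le u^\top$, and $u^\top f(0)>0$ because $f$ is clean. Theorem~\ref{thm:residual} and Lemma~\ref{lem:error} give
\[
 \bigl(e^{(k)}_j\bigr)^2\le n\,4^{77(n-1)-k}/\gamma\le4^{78(n-1)-k}/\gamma .
\]
This proves the threshold $\lceil\frac12\Gamma+78(n-1)\rceil$.

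The threshold $\lceil\Gamma\rceil$ follows from the cone-vector argument of \cite{EKL08}, which works in any degree. Scale $d$ so that its smallest component is $1$. Since $d_a\ge\gamma_{ab}d_b$, we have $d\le\one/\gamma$. The monomials of $\phi_k$ have degree at least two, so
\[
 e^{(k+1)}=G_k\phi_k(e^{(k)})\le\tfrac12G_k\phi_k'(e^{(k)})e^{(k)}=\tfrac12G_k(M-A_k)e^{(k)} .
\]
As $G_k(M-A_k)d\le d$, induction gives $e^{(k)}\le2^{-k}d\le2^{\Gamma-k}\one$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Gamma}]
Put $w_{ab}=p_{ab}\mu_a/\mu_b$. Then $W_{ab}=\gamma_{ab}\mu_a/\mu_b$ is the largest $w$-weight of a path from $a$ to $b$. For any monomial of $f_a$ containing $X_b$, the number $w_{ab}$ is at least the value of this monomial at $\mu$ with one factor $X_b$ removed.

(1) Every edge has $w$-weight at least $\theta=\cmin\min\{\mumin,1\}^{D-1}$. If $n\ge2$, there is a cycle. Its $w$-weight equals its $p$-weight, so $\theta\le1$. Hence $\gamma_{ab}\ge\theta^{n-1}\mumin/\mumax$, which also holds for $n=1$.

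(2) Put $c=2^{-m}$ and $\ell_s=1+D+\dots+D^{s-1}$, so that $\ell_1+\dots+\ell_s\le2\ell_s$. For each $a$, mark a monomial of $f_a$ whose variables all become positive before $X_a$ does in the sequence $0,f(0),f(f(0)),\dots$. Let $C(a)$ be the set of variables reachable from $a$ through marked monomials, including $a$, and let $s(a)=|C(a)|$.

If $X_b$ occurs in the marked monomial of $f_a$, then $s(b)<s(a)$. By induction on $s(a)$ we get $\mu_a\ge c^{\ell_{s(a)}}$, and $w_{ab}\ge c^{\ell_{s(a)}}$ for such $b$. Consequently $W_{ab}\ge c^{2\ell_{s(a)}}$ for every $b\in C(a)$.

Fix $i$ and start with the set $S=C(i)$. As long as $S$ misses a variable, choose $a\in S$ and a monomial of $f_a$ that contains a variable outside $S$. Add to $S$ the sets $C(b)$ for all variables $X_b$ of this monomial. If the new set has size $s$, then each added variable is reached from $a$ by a path of $w$-weight at least
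\[
 c^{1+(D-1)\ell_s}\,c^{2\ell_s}\ge c^{(D+2)\ell_s}.
\]
The sizes strictly increase, so $W_{ij}\ge c^{2(D+2)\ell_n}\ge c^{8D^n}$ for all $j$. Finally, $\gamma_{ij}\ge\gamma_{ij}\gamma_{ji}=W_{ij}W_{ji}\ge c^{16D^n}$.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

By Section~\ref{sec:sc}, a quadratic scMSP with $\mu\le\one$ has a threshold of at most $\frac n2\log\frac1{\cmin\mumin}+78n$. The first theorem below shows that the constant $\frac12$ is optimal. The second shows that the bound $16mD^n$ has the right order for each fixed $D$.

\begin{theorem}\label{thm:half}
Let $0<\varepsilon<\frac12$, and let $n$ be sufficiently large in terms of $\varepsilon$. For every $c\in(0,\frac18]$ and every integer $0\le t\le\varepsilon n/4$ there is a quadratic scMSP with $n$ variables, $\mu\le\one$, $\cmin=c$ and $\mumin\le c^{2^t}$, all of whose thresholds are at least
\[
 \bigl(\tfrac12-\varepsilon\bigr)\,n\log\frac1{\cmin\mumin}.
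\]
\end{theorem}

\begin{theorem}\label{thm:degree}
Let $D\ge2$, $n\ge4$ and $m\ge\log(2D)$. There is an scMSP of degree $D$ with $n$ variables, $\mu\le\one$ and $\cmin=2^{-m}$, all of whose thresholds are at least $\frac14mD^{n-4}-4$.
\end{theorem}

Both constructions contain a chain of equations in which each level takes the square root of the error. Such chains underlie the lower bounds of \cite{KLE,EKL10} for systems that are not strongly connected. We close the chain by a very weak feedback.

\begin{lemma}\label{lem:chain}
Let $f$ be an MSP with $\mu\le\one$ whose equations include
\begin{equation}\label{eq:chain}
 X_1=\tfrac12X_1^2+\tfrac12S,\qquad X_l=\tfrac12X_l^2+\tfrac12X_{l-1}\quad(2\le l\le h),
\end{equation}
where $S$ is a polynomial of degree at most one with nonnegative coefficients. Suppose $1-\eta\le S(\mu)\le1$ with $\eta>0$. Put $H=2^{h-1}$ and $L=\frac12\log(1/\eta)$. For $k\le L-H$, the relative error of $\ns k$ at $X_h$ is at least $2^{-k/H-1}$. Every threshold is at least $(1-1/H)L-H-1$.
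\end{lemma}

\begin{proof}
Subscripts refer to $X_1,\dots,X_h$. Let $x<1$ and $x'$ be consecutive iterates at $X_1$. Since $S\le1$ at all iterates, the Newton equation gives $x'\le\frac12x^2+x(x'-x)+\frac12$, that is, $x'\le(1+x)/2$. Thus $1-\ns k_1\ge2^{-k}$. From $\ns k\le f(\ns k)$ we get $(1-\ns k_l)^2\ge1-\ns k_{l-1}$, and so $1-\ns k_h\ge2^{-k/H}$.

On the other hand, $(1-\mu_h)^{2H}=1-S(\mu)\le\eta$. Hence $1-\mu_h\le2^{-L/H}\le2^{-k/H-1}$, which proves the first claim. Every threshold is then at least $k-k/H-1$, and we take $k=\lfloor L\rfloor-H$. If this number is negative, the second claim is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $h=\lceil\frac12\log n\rceil$ and $r=n-h-2t-2$. Take \eqref{eq:chain} with $S=Z_r$, write $Z_0$ for $X_h$, and add
\begin{align*}
 U_0&=cZ_r, & U_l&=U_{l-1}^2 &&(1\le l\le t),\\
 V_0&=1-2c+cZ_r, & V_l&=V_{l-1}+U_{l-1}V_{l-1} &&(1\le l\le t),\\
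 && Z_l&=1-c+cV_t+cU_tZ_{l-1} &&(1\le l\le r).
\end{align*}
One solution is $X_l=Z_l=1$, $U_l=c^{2^l}$, $V_l=1-c^{2^l}$. The system is clean and strongly connected.

Evaluate all variables at the least solution. Put $\zeta=1-Z_r$, $\lambda_l=1-U_l-V_l$ and $b=c^{1+2^t}$. Then $\lambda_0=2c\zeta$ and $\lambda_l=(1+U_{l-1})\lambda_{l-1}$, so $\lambda_t\le2c\zeta/(1-c)\le\zeta$. Next,
\[
 1-Z_l=c\lambda_t+cU_t(1-Z_{l-1})\le c\zeta+b(1-Z_{l-1}).
\]
Therefore $\zeta\le c\zeta/(1-b)+b^r\le\zeta/2+b^r$, and Lemma~\ref{lem:chain} applies with $\eta=2b^r$. Since $H=\Theta(\sqrt n)$, every threshold is at least $(1-o(1))\frac r2\log(1/b)$. Here $o(1)$ refers to $n\to\infty$ and is uniform in $c$ and $t$.

For large $n$, all $X_l,V_l,Z_l$ are at least $\frac12$. So $\mumin=U_t=(c(1-\zeta))^{2^t}$, and $\log\frac1{\cmin\mumin}=(1+o(1))\log(1/b)$. As $r\ge(1-\varepsilon/2-o(1))n$, the theorem follows.
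\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $c=2^{-m}$ and $t=n-3$. Take \eqref{eq:chain} with $h=2$ and $S=U_0+\dots+U_{t-1}$, and add
\[
 U_0=1-c+c\Bigl(S^D-\sum_{l<t}U_l^D\Bigr)+U_tX_2,\qquad U_l=cU_{l-1}^D\quad(1\le l\le t).
\]
After expanding $S^D$, all coefficients are nonnegative. Given the equations for $U_1,\dots,U_t$, the equation for $U_0$ is equivalent to
\[
 1-S=c(1-S^D)+U_t(1-X_2).
\]
By continuity we can choose $U_0\in[0,1]$ so that $S=1$, and then $X_1=X_2=1$ gives a solution. So we have an scMSP with $\mu\le\one$ and $S(\mu)\le1$. At the least solution,
\[
 1-S\le cD(1-S)+U_t\le\tfrac12(1-S)+c^{D^{t-1}} .
\]
Lemma~\ref{lem:chain} with $\eta=2c^{D^{t-1}}$ and $H=2$ gives the claim.
\end{proof}

\section{Stochastic Models}\label{sec:models}

A \emph{probabilistic pushdown automaton} (pPDA) has finitely many rules $pY\tran{x}q\alpha$. Here $p,q$ are states, $Y$ is the top stack symbol, and $\alpha$ is a word of at most two symbols that replaces $Y$. The probabilities $x$ of the rules for each $pY$ sum to $1$. Let $[pYq]$ be the probability that a run from $pY$ empties the stack in state $q$. By \cite{EKM}, these numbers are the least solution of
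\[
 [pYq]=\sum_{pY\tran{x}q\varepsilon}x+\sum_{pY\tran{x}sZ}x\,[sZq]+\sum_{pY\tran{x}sZZ'}x\sum_{s'}[sZs'][s'Z'q].
\]
Deleting the zero components gives the \emph{termination MSP}. It is quadratic and has $\mu\le\one$. The strict pPDAs of \cite{EKL08}, which include back-button processes, have $f(0)\succ0$ and hence $\mumin\ge\cmin$. Section~\ref{sec:sc} therefore gives the following.

\begin{corollary}
A strongly connected termination MSP with $\cmin\ge2^{-m}$ has a threshold of at most $8m2^n+78n$. If $f(0)\succ0$, it has a threshold of at most $mn+78n$.
\end{corollary}

The corresponding bounds in \cite{EKL08} are $4mn2^n$ and $3mn$, and \cite{EKL10} lowers the latter to $2m(n+1)$. We now show that the exponential dependence is unavoidable for pPDAs, already for the first two bits. The construction squares a probability by calling a procedure twice, a device also used in \cite{EY}.

\begin{theorem}
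For every $t\ge3$ there is a pPDA whose termination MSP is strongly connected, has $n=4t+4$ variables and has coefficients of $O(\log n)$ bits, such that no iterate $\ns k$ with $k<2^{n/4-4}$ has two valid bits.
\end{theorem}

\begin{proof}
Let $h=t-2$ and $c=1/(8t+12)$. The states are $p$ and $q$, and the rules are
\begin{gather*}
 pX_l\tran{1/2}pX_lX_l,\qquad pX_l\tran{1/2}pX_{l-1}\qquad(1\le l\le h),\\
 pU_l\tran{1}pU_{l-1}U_{l-1},\qquad qU_{l-1}\tran{1}pQ\qquad(1\le l\le t),\\
 pX_0\tran{1}pU_tX_h,\qquad qX_h\tran{1}pP,\qquad pU_0\tran{1/2}pP,\qquad pU_0\tran{1/2}pQ,\\
 pP\tran{1-c}p\varepsilon,\qquad pP\tran{c}pX_0P,\qquad pQ\tran{1-c}q\varepsilon,\qquad pQ\tran{c}pX_0Q .
\end{gather*}
Every other pair $sY$ has the single rule $sY\tran1sY$.

A run with bottom symbol $X_l$ or $P$ can end only in $p$, and a run with bottom symbol $Q$ only in $q$. So the nonzero variables are $x_l=[pX_lp]$, $u_l=[pU_lp]$, $v_l=[pU_lq]$, and
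\[
 [pPp],\qquad[pQq],\qquad[qX_hp],\qquad[qU_lq]\quad(l<t).
\]
There are $3t+h+6=n$ of them. In the dependency graph, each reaches $x_0$ and is reached from it.

Evaluate at the least solution and put $\zeta=1-x_0$. The displayed variables all equal $y=(1-c)/(1-cx_0)$, and $1-y\le2c\zeta$. Furthermore,
\[
 u_0=v_0=y/2,\qquad u_l=u_{l-1}^2,\qquad v_l=(u_{l-1}+y)v_{l-1},\qquad x_0=u_tx_h+v_ty .
\]
Thus $u_l\le2^{-2^l}$ and $\prod_l(1+u_l)\le2$. The numbers $\lambda_l=1-u_l-v_l$ satisfy $\lambda_0=1-y$ and $\lambda_l\le(1+u_{l-1})\lambda_{l-1}+1-y$. So $\lambda_t\le2(t+1)(1-y)$, and
\[
 \zeta\le1-v_ty\le u_t+\lambda_t+1-y\le2^{-2^t}+2c(2t+3)\zeta=2^{-2^t}+\zeta/2 .
\]
The variables $x_1,\dots,x_h$ obey \eqref{eq:chain} with $S=x_0$. Lemma~\ref{lem:chain} applies with $L=(2^t-1)/2$ and $H=2^{t-3}=2^{n/4-4}$. Since $H\le L-H$, the relative error exceeds $\frac14$ for every $k<H$.
\end{proof}

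\section{A Threshold for Quadratic Convergence}\label{sec:quad}

Theorem~\ref{thm:residual} also gives valid bits without strong connectivity, provided that the constant terms can be increased slightly without losing feasibility.

\begin{theorem}
Let $f$ be an MSP of degree at most $D$, where $D\ge2$. Suppose that $f+\delta f(0)$ is feasible for some $\delta\in(0,1]$. Let $K=\frac12\log(1/\delta)+n(77+\log D)$. Then $\ns{\lceil K\rceil+i}$ has $2^i$ valid bits for every $i\in\N$.
\end{theorem}

The factor $\frac12$ is again optimal. For $f=\frac12X^2+\frac12(1-\delta)$ and $k\le\frac12\log(1/\delta)-1$, Lemma~\ref{lem:chain} shows that $\ns k$ has at most $k+1$ valid bits.

\begin{proof}
Let $k=\lceil\frac12\log(1/\delta)\rceil+76(n-1)+1$, and put $\Delta=\Delta^{(k)}$ and $\Phi=G_k\phi_k$. Theorem~\ref{thm:residual} gives $\delta G_kf(0)\ge4\Delta$. By \eqref{eq:shift}, the nonnegative vector $z=\mu(f+\delta f(0))-\ns k$ satisfies $z\ge4\Delta+\Phi(z)$. So
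\[
 e=\mu(\Delta+\Phi),\qquad w=\mu(2\Delta+\Phi),\qquad\bar w=\mu(4\Delta+\Phi)
\]
exist. We have $e=e^{(k)}$. Also $e\le w/2$, since $\Delta+\Phi(w/2)\le w/2$, and likewise $w\le\bar w/2$.

We claim that $w\le2^{(2D)^n}e$. The three vectors have the same support, to which we restrict while proving the claim. Then $\rho(\Phi'(\bar w))\le1$ and $\Phi'(w)\le\frac12\Phi'(\bar w)$. So $J=\diag(w)^{-1}\Phi'(w)\diag(w)$ has spectral radius at most $\frac12$, which implies $(J^*)_{aa}\le2$. Its row sums are at most $D$. Every path is a simple path with a closed path attached at each node, and therefore
\[
 \|J^*\|\le\sum_{s<n}2^{s+1}D^s\le(2D)^n .
\]
Put $v_a=\log(w_a/e_a)$. Dividing $e_a=\Delta_a+\Phi_a(e)$ by $w_a=2\Delta_a+\Phi_a(w)$ writes $2^{-v_a}$ as a convex combination of $2^{-1}$ and of the numbers $2^{-v_{j_1}-\dots-v_{j_d}}$, one for each monomial of $\Phi_a$. Jensen's inequality gives $v\le\one+Jv$. Hence $v\le J^*\one$, which proves the claim.

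The point $y=\ns k+w$ satisfies $f(y)-y=-r^{(k)}\le0$. If $e^{(l)}\le\theta(y-\ns l)$ with $0\le\theta\le1$, then \eqref{eq:rec} and \eqref{eq:shift} give
\[
 e^{(l+1)}\le\theta^2G_l\phi_l(y-\ns l)\le\theta^2(y-\ns{l+1}).
\]
Starting from $\theta=\frac12$ at $l=k$, we obtain $e^{(k+s)}\le2^{-2^s}w\le2^{(2D)^n-2^s}\mu$. For $s=\lceil n\log(2D)\rceil+1+i$ this gives $2^i$ valid bits, and $k+s\le K+i$.
\end{proof}

\section{Conclusions}\label{sec:concl}

After $O(n)$ iterations, Newton's method on any MSP gains two bits per iteration when accuracy is measured by perturbations of the constant terms. For strongly connected systems we have obtained the optimal leading constant in the threshold of Esparza, Kiefer and Luttenberger, and the worst-case order $\Theta(mD^n)$ for each fixed degree.

We have not determined the constant in the term that is linear in $n$. The best offset in Theorem~\ref{thm:universal} lies between $n-1$ and $78n$. A smaller constant would matter for small inputs, because the second bound in Theorem~\ref{thm:sc} improves on the first only when $\Gamma>156(n-1)$. All our results assume exact arithmetic.

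\begin{thebibliography}{99}

\bibitem{AG} L.~Avena and A.~Gaudilli\`ere. Random spanning forests, Markov matrix spectra and well distributed points. arXiv:1310.1723, 2013.

\bibitem{EKL07} J.~Esparza, S.~Kiefer and M.~Luttenberger. On fixed point equations over commutative semirings. In \emph{Proc.\ STACS}, 2007.

\bibitem{EKL08} J.~Esparza, S.~Kiefer and M.~Luttenberger. Convergence thresholds of Newton's method for monotone polynomial equations. In \emph{Proc.\ STACS}, pages 289--300, 2008. arXiv:0802.2856.

\bibitem{EKL10} J.~Esparza, S.~Kiefer and M.~Luttenberger. Computing the least fixed point of positive polynomial systems. \emph{SIAM J.\ Comput.}, 39(6):2282--2335, 2010. arXiv:1001.0340.

\bibitem{EKM} J.~Esparza, A.~Ku\v{c}era and R.~Mayr. Model checking probabilistic pushdown automata. In \emph{Proc.\ LICS}, pages 12--21, 2004.

\bibitem{ESY} K.~Etessami, A.~Stewart and M.~Yannakakis. Polynomial time algorithms for multi-type branching processes and stochastic context-free grammars. In \emph{Proc.\ STOC}, 2012. arXiv:1201.2374.

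\bibitem{EY} K.~Etessami and M.~Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. \emph{J.\ ACM}, 56(1), 2009.

\bibitem{Fagin} R.~Fagin, A.~R. Karlin, J.~Kleinberg, P.~Raghavan, S.~Rajagopalan, R.~Rubinfeld, M.~Sudan and A.~Tomkins. Random walks with ``back buttons''. \emph{Ann.\ Appl.\ Probab.}, 11(3):810--862, 2001.

\bibitem{FRV} P.~Flajolet, J.-C. Raoult and J.~Vuillemin. The number of registers required for evaluating arithmetic expressions. \emph{Theoret.\ Comput.\ Sci.}, 9:99--125, 1979.

\bibitem{Foster} R.~M. Foster. The average impedance of an electrical network. In \emph{Reissner Anniversary Volume, Contributions to Applied Mechanics}, pages 333--340, 1949.

\bibitem{GL} A.~Gaudilli\`ere and C.~Landim. A Dirichlet principle for non reversible Markov chains and some recurrence theorems. arXiv:1111.2445, 2011.

\bibitem{KLE} S.~Kiefer, M.~Luttenberger and J.~Esparza. On the convergence of Newton's method for monotone systems of polynomial equations. In \emph{Proc.\ STOC}, 2007.

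\bibitem{LS} M.~Luttenberger and M.~Schlund. An extension of Parikh's theorem beyond idempotence. arXiv:1112.2864, 2011.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{SEY} A.~Stewart, K.~Etessami and M.~Yannakakis. Upper bounds for Newton's method on monotone polynomial systems, and P-time model checking of probabilistic one-counter automata. \emph{J.\ ACM}, 62(4), 2015. arXiv:1302.3741.

\end{thebibliography}

\end{document}
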